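\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\be}{\mathbf e}
\newcommand{\sD}{\mathscr D_c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
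\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dirac--Coulomb ground states]{A Short Variational Proof of
Uniqueness and Nondegeneracy of Ground States for the Dirac--Coulomb System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q40; 35J50; 49J35}
\keywords{Dirac--Coulomb system; ground state; uniqueness; nondegeneracy;
Choquard equation}

\begin{abstract}
Chen, Guo and Zeng proved that, for large $c$, the ground states of
$$\sD u-\bigl(|x|^{-1}\ast|u|^2\bigr)u=\omega u,\qquad \norm[L^2]{u}=1,$$
form one nondegenerate symmetry orbit and have a convergent expansion in
$c^{-2}$. We give a shorter proof. We construct one radial solution and show,
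by an energy inequality, that its orbit is the whole set of ground states.
The inequality is imported from the Choquard problem by a linear map that
turns the Dirac kinetic energy exactly into the Schr\"odinger kinetic energy.
No existence or compactness theorem for the Dirac equation is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Dirac particle polarizes the medium in which it moves, and it can be
trapped in the resulting potential well. The Dirac--Coulomb system is a
mean-field model for such a relativistic polaron \cite{ComechZubkov}.
Let $m>0$ be the mass of the particle and $c$ the speed of light, and take
$\hbar$ and the coupling constant equal to one. A normalized standing wave
$e^{-\ii\omega t}u(x)$, with $u:\R^3\to\C^4$ and $\omega\in\R$, satisfies
\begin{equation}\label{eq:dirac}
 \sD u-V_uu=\omega u,\qquad \norm{u}=1,\qquad V_u:=|x|^{-1}\ast|u|^2 .
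\end{equation}
Here $\norm{\cdot}$ is the $L^2$ norm and, in terms of the Pauli matrices
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$,
\[
 \sD=\begin{pmatrix}mc^2&c\cD\\ c\cD&-mc^2\end{pmatrix},
 \qquad \cD:=-\ii\sigma\cdot\nabla,\qquad \cD^2=-\Delta .
\]
With $u=(f,c^{-1}h)^T$, $\lambda=mc^2-\omega$, $\eps=c^{-2}$ and
$z=(f,h,\lambda)$, equation \eqref{eq:dirac} reads
\begin{equation}\label{eq:F}
 \cF(\eps,z):=\begin{pmatrix}
 \cD h+(\lambda-V_f-\eps V_h)f\\
 \cD f-2mh+\eps(\lambda-V_f-\eps V_h)h\\
 \norm{f}^2+\eps\norm{h}^2-1
 \end{pmatrix}=0 .
\end{equation}

Write $\ip{\cdot}{\cdot}$ for the real $L^2$ inner product, and
\[
 B(\rho,\rho'):=\iint\frac{\rho(x)\rho'(y)}{|x-y|}\dd x\dd y,
 \qquad B(\rho):=B(\rho,\rho).
\]
The solutions of \eqref{eq:dirac} are the critical points of
\[
 \cE_c(u):=\ip{\sD u}{u}-\tfrac12B(|u|^2)
 \quad\text{on}\quad
 \cS:=\{u\in H^{1/2}(\R^3,\C^4):\norm{u}=1\}.
\]
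This functional is strongly indefinite, so ground states are defined by a
min-max. Let $P_c^\pm$ be the positive and negative spectral projections of
$\sD$, and put $u^\pm:=P_c^\pm u$, $E_c^\pm:=P_c^\pm H^{1/2}$ and
$\cS_c^+:=\cS\cap E_c^+$. Define
\begin{equation}\label{eq:minmax}
 \cJ_c(w):=\sup\{\cE_c(u):u\in\cS,\ u^+\in\C w\},
 \qquad e_c:=\inf_{w\in\cS_c^+}\cJ_c(w).
\end{equation}
A \emph{ground state} is a solution $u\in\cS$ of \eqref{eq:dirac} with
$\cE_c(u)=e_c$, and $\cG_c$ is the set of ground states.

At $\eps=0$, system \eqref{eq:F} reduces to the Choquard equation, whose
energy is
\[
 \cE_\infty(f):=\frac1{2m}\norm{\nabla f}^2-\frac12B(|f|^2).
\]
Let $Q$ be the positive radial minimizer of $\cE_\infty$ among scalar
functions of unit mass, and $e_\infty:=\cE_\infty(Q)$. Then
\begin{equation}\label{eq:Q}
 -\frac1{2m}\Delta Q+\lambda_\infty Q-V_QQ=0,\qquad\lambda_\infty>0 .
\end{equation}
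With $\be_1,\be_2$ the standard basis of $\C^2$, we set
$f_\infty:=Q\be_1$, $h_\infty:=\cD f_\infty/2m$ and
$z_\infty:=(f_\infty,h_\infty,\lambda_\infty)$, so that $\cF(0,z_\infty)=0$.

The scalar problem is understood through the work of Lieb \cite{Lieb}, Lions
\cite{Lions} and Lenzmann \cite{Lenzmann}. Solitary waves of
\eqref{eq:dirac} and of related Dirac systems were obtained by perturbation
of the Choquard ground state in
\cite{ComechZubkov,ComechStuart,RotaNodari}. Nolasco \cite{Nolasco} showed
that the level \eqref{eq:minmax} is attained, and Chen, Ding and Guo
\cite{CDG} studied the limit of Dirac ground states as $c\to\infty$.
Taking existence, regularity and convergence of ground states as known,
Chen, Guo and Zeng \cite{CGZ} established the three theorems below. Theirs is
the only earlier proof that we know. It places an arbitrary ground state near
$Q$ in $H^2$, removes six symmetry directions by modulation, and applies a
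contraction argument to a system enlarged by six multipliers. Coercivity is
then proved by a separate compactness argument. Our purpose is to give a
simpler proof of the same three theorems.

For $S\in SU(2)$, define $R_S\in SO(3)$ by
$S(\sigma\cdot p)S^{-1}=\sigma\cdot R_Sp$. An element
$\gamma=(y,S,e^{\ii\theta})$ of $\cH:=(\R^3\rtimes SU(2))\times U(1)$ acts by
\[
 (\cT_\gamma u)(x):=e^{\ii\theta}
 \begin{pmatrix}S&0\\0&S\end{pmatrix}u\bigl(R_S^{-1}(x-y)\bigr).
\]
The operators $\cT_\gamma$ are unitary and commute with $\sD$. They preserve
$\cE_c$, $\cJ_c$ and the set of solutions of \eqref{eq:dirac}.
The main theorem is the following.

\begin{theorem}\label{thm:unique}
For all sufficiently large $c$, we have $\cG_c=\cH\cdot u_c$. This orbit
contains exactly one element $u_c=(f_c,c^{-1}h_c)^T$ of the form
\begin{equation}\label{eq:radial}
 f_c(x)=F_c(|x|)\be_1,\qquad
 h_c(x)=-\ii G_c(|x|)(\sigma\cdot\widehat x)\be_1,
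 \qquad\widehat x:=x/|x|,
\end{equation}
with real profiles such that $F_c>0$ on $[0,\infty)$, $G_c(0)=0$, and $G_c<0$
on $(0,\infty)$.
\end{theorem}

Let $\omega_c=mc^2-\lambda_c$ be the multiplier of $u_c$. For $\zeta\in\C^2$,
let $u_c^\zeta$ be the spinor obtained on replacing $\be_1$ by $\zeta$ in
\eqref{eq:radial}. The definition of $R_S$ gives
$\cT_\gamma u_c=u_c^\zeta(\cdot-y)$ with $\zeta=e^{\ii\theta}S\be_1$. Hence
the tangent space $T_c$ of the orbit at $u_c$ is the real span of
\begin{equation}\label{eq:tau}
 \tau_j:=\partial_ju_c\quad(1\le j\le3),\qquad
 \tau_4:=\ii u_c,\qquad \tau_5:=u_c^{\be_2},\qquad \tau_6:=\ii u_c^{\be_2}.
\end{equation}
The constrained linearization at $u_c$ is the real-linear operator
$\cL_c:H^2\times\R\to H^1\times\R$ given by
\begin{gather*}
 \cL_c(\xi,\mu):=\bigl(A_c\xi+\mu u_c,\ 2\ip{u_c}{\xi}\bigr),\\
 A_c\xi:=(\sD-V_{u_c}-\omega_c)\xi
 -2\bigl(|x|^{-1}\ast\Re(u_c^\dagger\xi)\bigr)u_c .
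\end{gather*}
For $\xi\in H^{1/2}$, put
\begin{gather*}
 \fq_c(\xi):=\ip{A_c\xi}{\xi}
 =\tfrac12\mathrm d^2\cE_c(u_c)[\xi,\xi]-\omega_c\norm{\xi}^2,\\
 K_c(\xi):=\ip{(|\sD|-mc^2)\xi}{\xi},\qquad
 \norm[c,+]{\xi}^2:=\norm{\xi}^2+K_c(\xi).
\end{gather*}

\begin{theorem}\label{thm:nondeg}
For all sufficiently large $c$, we have $\ker\cL_c=T_c\times\{0\}$, and this
space has dimension six. Moreover, with $\kappa>0$ independent of $c$,
\begin{equation}\label{eq:coerc-main}
 \fq_c(\xi)\ge\kappa\norm[c,+]{\xi}^2
 \qquad\text{for all }\xi\in E_c^+\cap\{u_c\}^\perp\cap T_c^\perp .
\end{equation}
\end{theorem}

Let $X_s:=H^s(\R^3,\C^2)\times H^s(\R^3,\C^2)\times\R$, and let $\cW^s$ be the
closed real subspace of triples $(f,h,\lambda)\in X_s$ in which $f$ and $h$
have the form \eqref{eq:radial} with real profiles. Expand
$\cF(\eps,z)=\cC_0(z)+\eps\cC_1(z)+\eps^2\cC_2(z)$. Each $\cC_\ell$ is a real
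polynomial of degree at most three.

\begin{theorem}\label{thm:expansion}
There are $R>0$ and unique $z_n=(f_n,h_n,\lambda_n)\in\bigcap_{s\ge0}\cW^s$,
$n\ge1$, such that for all sufficiently large $c$ with $c^{-2}<R$,
\begin{align*}
 (f_c,h_c,\lambda_c)&=z_\infty+\sum_{n\ge1}c^{-2n}z_n
 \quad\text{in every }X_s,\ s\ge0,\\
 e_c-mc^2&=e_\infty-\sum_{n\ge1}\frac{\lambda_n}{2n+3}\,c^{-2n}.
\end{align*}
The coefficients are determined one after another by
\begin{equation}\label{eq:recursion}
 D\cC_0(z_\infty)z_n
 =-\sum_{\substack{0\le\ell\le2,\ 0\le k\le3\\(\ell,k)\ne(0,1)}}\frac1{k!}
 \sum_{\substack{i_1+\dots+i_k=n-\ell\\ i_1,\dots,i_k\ge1}}
 D^k\cC_\ell(z_\infty)[z_{i_1},\dots,z_{i_k}].
\end{equation}
For $k=0$ the inner sum is $\cC_\ell(z_\infty)$ when $n=\ell$, and is empty
otherwise.
\end{theorem}

\begin{remark*}
In \cite{CGZ}, six auxiliary coordinates are appended to $z$ and to $\cF$.
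They vanish in Theorem~\ref{thm:expansion}, so we have left them out.
The quadratic lower bound for $\cJ_c-e_c$ noted after
\cite[Theorem~1.2]{CGZ} is contained in Proposition~\ref{prop:local} below.
\end{remark*}

We argue in the opposite direction to \cite{CGZ}. We begin with one solution
$u_c$, found in the radial class, where the linearization has no kernel.
We then prove that
\begin{equation}\label{eq:key}
 \cJ_c(w)>\cE_c(u_c)\quad\text{for all }w\in\cS_c^+\setminus\cH\cdot w_c,
 \qquad w_c:=u_c^+/\norm{u_c^+}.
\end{equation}
Existence and uniqueness both follow from \eqref{eq:key}, and the coercivity
estimate behind it also yields the kernel. To prove \eqref{eq:key} one only
has to perturb $u_c$ within $E_c^+$. On that space an explicit Fourier
multiplier converts the Dirac kinetic energy exactly into the Schr\"odinger
one (Lemma~\ref{lem:transfer}), so the compactness and coercivity that we need
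are those of the Choquard problem. An unknown ground state never has to be
estimated: the one property we must check is that its multiplier is positive.
In particular, we use no result of \cite{CGZ}, \cite{CDG} or \cite{Nolasco}.

Several ingredients are borrowed. The construction of the radial solution
follows the perturbative papers cited above, with the mass constraint
treated as an equation as in \cite{ChenZeng,CGZ}. The energy identity
\eqref{eq:identity} and the trial state of Proposition~\ref{prop:local} occur
in \cite[Lemma~3.10]{CGZ}, where they give stability once uniqueness is known.
The bootstrap for the power series and the use of $r^2F_cG_c$ are also adapted
from \cite{CGZ}. Lemma~\ref{lem:fibre} is a simple version of results in
\cite[Section~3]{Nolasco}. Combining local coercivity with compactness of
minimizing sequences is a standard scheme \cite{Weinstein,BianchiEgnell};
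see \cite[Lemma~2.6]{FRS} for the Choquard functional. The map in
Lemma~\ref{lem:transfer} is a non-unitary variant of the Foldy--Wouthuysen
transformation \cite{FW}.

Section~\ref{sec:prelim} recalls the facts about $Q$ and constructs the radial
solution. Theorems~\ref{thm:unique} and~\ref{thm:nondeg} are proved in
Section~\ref{sec:unique}, and Theorem~\ref{thm:expansion} in
Section~\ref{sec:expansion}.

\subsection*{Notations}
\begin{itemize}[leftmargin=2em]
\item Orthogonality refers to $\ip{u}{v}=\Re\int u^\dagger v$, and
$\norm[H^s]{u}^2=\int(1+|p|^2)^s|\widehat u(p)|^2\dd p$.
\item A two-spinor $\varphi$ is identified with $(\varphi,0)^T$ when it is
compared with a four-spinor.
\item The positive constants $C$ and $\kappa$, and those implicit in
$\lesssim$ and $\asymp$, do not depend on $c$ and may change from line to line.
\item $o(1)$ tends to zero as $c\to\infty$, uniformly in the functions
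involved.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

The Coulomb kernel is positive definite, so $B(\rho)\ge0$ for real $\rho$
\cite[Theorem~9.8]{LiebLoss}. Hardy's inequality and Kato's inequality
$|x|^{-1}\le\frac\pi2|\nabla|$ (see \cite{Herbst}), applied about an arbitrary
centre, give
\begin{equation}\label{eq:HK}
 \bigl\lVert|x|^{-1}\ast(|u||v|)\bigr\rVert_{L^\infty}
 \le\min\Bigl\{2\norm{\nabla u}\norm{v},\
 \frac\pi2\norm[H^{1/2}]{u}\norm[H^{1/2}]{v}\Bigr\}.
\end{equation}
Since $B(|u|^2)-B(|v|^2)=\int(V_u+V_v)(|u|^2-|v|^2)$, it follows that
\begin{equation}\label{eq:Lip}
 |B(|u|^2)-B(|v|^2)|\lesssim\norm{u-v}
 \quad\text{on bounded subsets of }H^{1/2}.
\end{equation}
If $f,g\in H^k$ with $k\ge1$ an integer, each derivative of $fg$ of order at
most $k$ is a sum of products of an $H^1$ function and an $L^2$ function.
Thus \eqref{eq:HK} bounds $|x|^{-1}\ast(fg)$ in $W^{k,\infty}$, and
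\begin{equation}\label{eq:tri}
 \norm[H^k]{(|x|^{-1}\ast(fg))h}
 \le C_k\norm[H^k]{f}\norm[H^k]{g}\norm[H^k]{h}.
\end{equation}

Apart from textbook tools, the only results that we quote concern real scalar
functions. Set
\[
 \cL_-:=-\frac1{2m}\Delta+\lambda_\infty-V_Q,\qquad
 \cL_+P:=\cL_-P-2\bigl(|x|^{-1}\ast(QP)\bigr)Q .
\]

\begin{proposition}\label{prop:classical}
Consider $\cE_\infty$ on $\{P\in H^1(\R^3,\R):\norm{P}=1\}$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
\item \textup{(Lieb \cite{Lieb})} There is a minimizer $Q$, unique up to
translation and sign, which may be taken positive and radial. It solves
\eqref{eq:Q}, is smooth, and decays exponentially.
\item \textup{(Lions \cite{Lions})} After translations, every minimizing
sequence has a subsequence that converges in $L^2$ to a minimizer.
\item \textup{(Lenzmann \cite[Theorem~4]{Lenzmann})}
$\ker\cL_+=\Span\{\partial_1Q,\partial_2Q,\partial_3Q\}$.
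\end{enumerate}
\end{proposition}

The derivatives of $Q$ decay exponentially too, by interior elliptic
estimates. Since $Q>0$ and $\cL_-Q=0$, we have $\cL_-\ge0$ and
$\ker\cL_-=\R Q$. The next two lemmas are the usual extensions of these facts
to two-spinors. Put $\cG_\infty:=\{Q(\cdot-y)\zeta:y\in\R^3,\ \zeta\in\C^2,\
|\zeta|=1\}$.

\begin{lemma}\label{lem:compact}
If $\varphi_n\in H^1(\R^3,\C^2)$, $\norm{\varphi_n}=1$ and
$\limsup\cE_\infty(\varphi_n)\le e_\infty$, then
$\dist_{L^2}(\varphi_n,\cG_\infty)\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. By \eqref{eq:HK},
$(\varphi_n)$ is bounded in $H^1$. Since
$|\nabla|\varphi_n||\le|\nabla\varphi_n|$, the sequence $|\varphi_n|$ is
minimizing, and after translations we may assume that $|\varphi_n|\to Q$ in
$L^2$. No mass escapes to infinity, so by Rellich's theorem we may also assume
that $\varphi_n\to\varphi$ in $L^2$, with $|\varphi|=Q$. By \eqref{eq:Lip} and
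weak lower semicontinuity, $\norm{\nabla\varphi}\le\norm{\nabla Q}$. Hence
$\ip{\cL_-\varphi}{\varphi}\le\ip{\cL_-Q}{Q}=0$, and each real component of
$\varphi$ is a multiple of $Q$.
\end{proof}

Define
\begin{gather*}
 v_0:=Q\be_1,\quad v_j:=\partial_jQ\,\be_1\ \ (1\le j\le3),\quad
 v_4:=\ii Q\be_1,\quad v_5:=Q\be_2,\quad v_6:=\ii Q\be_2,\\
 N_u(\eta):=B(|u|^2,|\eta|^2)+2B\bigl(\Re(u^\dagger\eta)\bigr),\qquad
 \fq_\infty(\varphi):=\frac1{2m}\norm{\nabla\varphi}^2
 +\lambda_\infty\norm{\varphi}^2-N_{f_\infty}(\varphi).
\end{gather*}

\begin{lemma}\label{lem:coerc-limit}
For all $\varphi\in H^1(\R^3,\C^2)$,
\[
 \fq_\infty(\varphi)\ge\kappa\norm[H^1]{\varphi}^2
 -C\sum_{j=0}^6\ip{\varphi}{v_j}^2 .
\]
\end{lemma}

\begin{proof}
The form $\fq_\infty$ is the sum of the form of $\cL_+$ in
$P:=\Re\varphi_1$ and the form of $\cL_-$ in the other three real components.
Minimality of $Q$ gives $\ip{\cL_+P}{P}\ge0$ for $P\perp Q$. If equality
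holds, then $\cL_+P=\mu Q$ for some $\mu\in\R$. Differentiating the equation
of $t^2Q(t\,\cdot)$ at $t=1$, we see that $Z:=2Q+x\cdot\nabla Q$ satisfies
$\cL_+Z=-2\lambda_\infty Q$. Also $\ip{Z}{Q}=\frac12$. Therefore
$\mu/2=\ip{P}{\cL_+Z}=0$, and $P\in\ker\cL_+$.

By Proposition~\ref{prop:classical}(3), $\fq_\infty$ is thus positive definite
on $\{v_0,\dots,v_6\}^\perp$. It differs from the square of an equivalent
$H^1$ norm by the weakly continuous form $N_{f_\infty}$, so it is coercive on
that subspace. For general $\varphi$, split off the component in the span of
the $v_j$ and apply Young's inequality to the cross term.
\end{proof}

We now construct the radial solution.

\begin{proposition}\label{prop:branch}
The operator $D\cC_0(z_\infty):\cW^1\to\cW^0$ is an isomorphism. There are
$R>0$ and $z_n\in\bigcap_{s\ge0}\cW^s$ such that, for $|\eps|<R$, the series
\[
 z(\eps)=\bigl(f(\eps),h(\eps),\lambda(\eps)\bigr)
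 :=z_\infty+\sum_{n\ge1}\eps^nz_n
\]
converges absolutely in every $X_s$ and satisfies $\cF(\eps,z(\eps))=0$.
\end{proposition}

\begin{proof}
For real radial $F$ and $G$, in the sense of distributions,
\begin{equation}\label{eq:Drad}
 \cD(F\be_1)=-\ii F'(\sigma\cdot\widehat x)\be_1,\qquad
 \cD\bigl(-\ii G(\sigma\cdot\widehat x)\be_1\bigr)
 =-\operatorname{div}(G\widehat x)\,\be_1 .
\end{equation}
Together with \eqref{eq:tri}, this shows that $\cF$ is a continuous
polynomial from $\R\times\cW^1$ to $\cW^0$.

Given $(r_1,r_2,\ell)\in\cW^0$, consider the equation
$D\cC_0(z_\infty)(P\be_1,\psi,\mu)=(r_1,r_2,\ell)$. Its second row says that
$\psi=(\cD(P\be_1)-r_2)/2m$. The other two rows then become
\[
 \cL_+P+\mu Q=r_3,\qquad 2\ip{Q}{P}=\ell,
 \qquad\text{where}\quad r_3\be_1:=r_1+\frac1{2m}\cD r_2 ,
\]
and $r_3\in H^{-1}$ is real and radial. Radial functions are orthogonal to
the $\partial_jQ$, so Lemma~\ref{lem:coerc-limit} shows that $\cL_+$ is
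coercive on $H^1_{\mathrm{rad}}\cap Q^\perp$. By the Lax--Milgram theorem,
there is exactly one $P\in\frac\ell2Q+(H^1_{\mathrm{rad}}\cap Q^\perp)$ for
which $\cL_+P-r_3$ is a multiple of $Q$. This determines $\mu$ and
$\psi\in L^2$. The first row gives $\cD\psi\in L^2$, so
$(P\be_1,\psi,\mu)\in\cW^1$. Hence $D\cC_0(z_\infty)$ is an isomorphism, and
the analytic implicit function theorem \cite[\S15]{Deimling} gives $R$ and a
solution $z(\eps)$ whose series converges absolutely in $\cW^1$.

Suppose that $\sum r^n\norm[X_k]{z_n}<\infty$ for some integer $k\ge1$ and all
$0<r<R$, where $z_0:=z_\infty$. The first two rows of \eqref{eq:F} express
$\cD h$ and $\cD f$ as polynomials in $(\eps,z)$, continuous from
$\R\times X_k$ to $H^k$ by \eqref{eq:tri}. Multiplying out the series and
comparing coefficients, we get
$\sum r^n(\norm[H^k]{\cD f_n}+\norm[H^k]{\cD h_n})<\infty$. As
$\norm[H^{k+1}]{f}^2=\norm[H^k]{f}^2+\norm[H^k]{\cD f}^2$, the assumption
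holds for $k+1$, and hence for all $k$.
\end{proof}

From now on $c$ is large, $mc\ge1$, and we \emph{define}
\[
 (f_c,h_c,\lambda_c):=z(c^{-2}),\qquad u_c:=(f_c,c^{-1}h_c)^T,\qquad
 \omega_c:=mc^2-\lambda_c .
\]
This is a solution of \eqref{eq:dirac} of the form \eqref{eq:radial}, not yet
known to be a ground state. The objects $\tau_j$, $\cL_c$, $\fq_c$ and $w_c$
refer to it, and we put $\tau_0:=u_c$. For any $u=(f,c^{-1}h)^T\in H^1$ and
$\eps=c^{-2}$,
\begin{equation}\label{eq:energy}
 \cE_c(u)-mc^2\norm{u}^2
 =2\ip{\cD f}{h}-2m\norm{h}^2-\tfrac12B(|f|^2+\eps|h|^2).
\end{equation}
Let $\fe(\eps)$ be the right-hand side evaluated at $z(\eps)$. It is a
convergent power series for $|\eps|<R$, and $\fe(0)=e_\infty$. Thus, as
$c\to\infty$,
\begin{equation}\label{eq:limits}
 \begin{gathered}
 u_c\to f_\infty\ \text{ in every }H^s,\qquad
 \tau_j\to v_j\ \text{ in }L^2\quad(0\le j\le6),\\
 \lambda_c\to\lambda_\infty,\qquad
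 \cE_c(u_c)-mc^2=\fe(c^{-2})\to e_\infty .
 \end{gathered}
\end{equation}
Applying $P_c^-$ to \eqref{eq:dirac} gives
$(|\sD|+\omega_c)u_c^-=-P_c^-(V_{u_c}u_c)$. Since $V_{u_c}$ is bounded
uniformly in $c$, we obtain
\begin{equation}\label{eq:minus}
 \norm{u_c^-}\lesssim c^{-2},\qquad\text{and hence}\qquad
 w_c\to f_\infty\ \text{ in }L^2 .
\end{equation}

\section{Uniqueness and nondegeneracy of ground states}\label{sec:unique}

We first compare the positive spectral subspace with $H^1(\R^3,\C^2)$.

\begin{lemma}\label{lem:transfer}
There is a linear map $U_c:E_c^+\to H^1(\R^3,\C^2)$ such that, for
$\eta\in E_c^+$ and $\varphi=U_c\eta$,
\begin{equation}\label{eq:transfer}
 \frac1{2m}\norm{\nabla\varphi}^2=K_c(\eta),\qquad
 \norm{\varphi}\le\norm{\eta},\qquad
 \norm[H^{1/2}]{\eta-\varphi}^2\le\frac{K_c(\eta)}c .
\end{equation}
In particular,
$\norm[H^{1/2}]{\eta}\lesssim\norm[H^1]{\varphi}\asymp\norm[c,+]{\eta}$.
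\end{lemma}

\begin{proof}
Put $M:=mc^2$ and $E:=(c^2|p|^2+M^2)^{1/2}$, so that
$K_c(\eta)=\int(E-M)|\widehat\eta|^2\dd p$. The upper and lower components of
$\eta\in E_c^+$ satisfy
$(E+M)\widehat\eta_2=c(\sigma\cdot p)\widehat\eta_1$. Therefore
\[
 |\widehat\eta_1|^2=\frac{E+M}{2E}|\widehat\eta|^2,\qquad
 |\widehat\eta_2|^2=\frac{E-M}{2E}|\widehat\eta|^2 .
\]
Define
\[
 \widehat\varphi:=b\,\widehat\eta_1,\qquad
 b:=\frac{2\sqrt{ME}}{E+M}\in(0,1].
\]
Then $\norm{\varphi}\le\norm{\eta}$, and
\[
 \frac{|p|^2}{2m}|\widehat\varphi|^2
 =\frac{c^2|p|^2}{E+M}|\widehat\eta|^2=(E-M)|\widehat\eta|^2 .
\]
Moreover $(1-b)^2\le1-b=(\sqrt E-\sqrt M)^2/(E+M)\le(E-M)/(E+M)$, so
\[
 |\widehat\eta-\widehat\varphi|^2
 =(1-b)^2|\widehat\eta_1|^2+|\widehat\eta_2|^2
 \le\frac{E-M}{E}|\widehat\eta|^2 .
\]
Since $mc\ge1$, we have $(1+|p|^2)^{1/2}\le E/c$, and \eqref{eq:transfer}
follows. The last assertion follows from \eqref{eq:transfer} and the triangle
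inequality.
\end{proof}

The next two lemmas carry Lemmas~\ref{lem:coerc-limit} and~\ref{lem:compact}
over to $E_c^+$.

\begin{lemma}\label{lem:coerc}
For large $c$ and all $\eta\in E_c^+$,
\[
 \fq_c(\eta)\ge\kappa\norm[c,+]{\eta}^2-C\sum_{j=0}^6\ip{\eta}{\tau_j}^2 .
\]
\end{lemma}

\begin{proof}
On $E_c^+$ we have
$\fq_c(\eta)=K_c(\eta)+\lambda_c\norm{\eta}^2-N_{u_c}(\eta)$. By the first
bound in \eqref{eq:HK}, $N_u$ is a bounded quadratic form on $L^2$ that
depends continuously, in norm, on $u\in H^1$. Let $\varphi=U_c\eta$. Then
$\norm{\eta-\varphi}\le c^{-1/2}\norm[c,+]{\eta}$, and the kinetic energies
agree. Using \eqref{eq:limits}, we get
\[
 \fq_c(\eta)=\fq_\infty(\varphi)+o(1)\norm[c,+]{\eta}^2,\qquad
 \ip{\eta}{\tau_j}=\ip{\varphi}{v_j}+o(1)\norm[c,+]{\eta}.
\]
Now apply Lemma~\ref{lem:coerc-limit} and
$\norm[H^1]{\varphi}\asymp\norm[c,+]{\eta}$.
\end{proof}

\begin{lemma}\label{lem:localize}
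If $w\in\cS_c^+$ and $\cE_c(w)\le\cE_c(u_c)$, then
$\dist_{L^2}(w,\cH\cdot w_c)=o(1)$.
\end{lemma}

\begin{proof}
Consider such functions $w$ along a sequence $c\to\infty$, and put
$\varphi=U_cw$ and $K=K_c(w)$. By \eqref{eq:limits},
\begin{equation}\label{eq:low}
 K-\tfrac12B(|w|^2)=\cE_c(w)-mc^2\le e_\infty+o(1).
\end{equation}
By \eqref{eq:HK} and \eqref{eq:transfer},
\[
 B(|w|^2)\lesssim\norm[H^{1/2}]{w}^2
 \lesssim\norm{\varphi}\norm[H^1]{\varphi}+K/c
 \le(1+2mK)^{1/2}+K/c .
\]
Hence $K$ is bounded. Consequently $\varphi$ is bounded in $H^1$,
$w-\varphi\to0$ in $H^{1/2}$, and $\norm{\varphi}\to1$. Now \eqref{eq:Lip} and
\eqref{eq:low} give $\cE_\infty(\varphi/\norm{\varphi})\le e_\infty+o(1)$, and
Lemma~\ref{lem:compact} yields $\dist_{L^2}(w,\cG_\infty)\to0$. Finally,
$\cG_\infty=\cH\cdot f_\infty$, the action is unitary, and $w_c\to f_\infty$
in $L^2$.
\end{proof}

Both halves of the min-max are handled by one identity. Let $u\in\cS$ solve
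\eqref{eq:dirac}, and put $H_u:=\sD-V_u-\omega$, so that $H_uu=0$. Expanding
$B$ about $|u|^2$, we find for all $v\in\cS$ and $\alpha\in\C$ that
\begin{equation}\label{eq:identity}
 \cE_c(v)-\cE_c(u)
 =\ip{H_u(v-\alpha u)}{v-\alpha u}-\tfrac12B(|v|^2-|u|^2).
\end{equation}
Indeed, the first term on the right equals $\ip{H_uv}{v}$ for every $\alpha$.

\begin{lemma}\label{lem:fibre}
Let $c>\pi$, and let $u\in\cS$ be a solution of \eqref{eq:dirac} with
$\cE_c(u)>0$. Then $u^+\ne0$, and the maximum of $\cE_c$ over
$\{v\in\cS:v^+\in\C u^+\}$ is attained exactly at the points
$e^{\ii\theta}u$. In particular, $\cJ_c(u^+/\norm{u^+})=\cE_c(u)$.
\end{lemma}

\begin{proof}
Put $a_\pm:=\ip{|\sD|u^\pm}{u^\pm}$. From $0<\cE_c(u)\le a_+-a_-$ we get
$u^+\ne0$ and $a_-<a_+$. By \eqref{eq:HK},
$\norm[L^\infty]{V_u}\le\frac\pi{2c}(a_++a_-)\le\frac\pi ca_+$. Testing
\eqref{eq:dirac} with $u^+$ gives
\[
 \omega\norm{u^+}^2=a_+-\ip{V_uu}{u^+}\ge(1-\pi/c)a_+>0 ,
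\]
so $\omega>0$. Every competitor $v$ can be written as $\alpha u+\xi$ with
$\alpha\in\C$ and $\xi\in E_c^-$. Since $V_u\ge0$ and $B\ge0$,
\eqref{eq:identity} gives
\[
 \cE_c(v)-\cE_c(u)\le\ip{H_u\xi}{\xi}\le-mc^2\norm{\xi}^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:local}
There is $\delta>0$ with the following property for all large $c$. If
$w\in\cS_c^+$ and $\dist_{L^2}(w,\cH\cdot w_c)<\delta$, then for some
$\gamma\in\cH$,
\[
 \cJ_c(w)\ge\cE_c(u_c)+\kappa\norm[c,+]{w-\cT_\gamma w_c}^2 .
\]
\end{proposition}

\begin{proof}
Take $\delta<1$. The continuous function
$\gamma\mapsto\norm{w-\cT_\gamma w_c}$ tends to $\sqrt2$ as $|y|\to\infty$, so
it has a minimum. By invariance, we may assume that the minimum is attained at
the identity. Then $w-w_c$ is orthogonal to the tangent space $P_c^+T_c$ of
$\cH\cdot w_c$. As $w-w_c\in E_c^+$, it is orthogonal to $T_c$.

As a competitor in the definition of $\cJ_c(w)$, take
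\[
 v:=\norm{u_c^+}\,w+u_c^-\in\cS,\qquad
 \eta:=v-u_c=\norm{u_c^+}(w-w_c)\in E_c^+ .
\]
We have $\norm{\eta}<\delta$ and $\ip{\eta}{\tau_j}=0$ for $1\le j\le6$.
Also $\ip{\eta}{\tau_0}=-\frac12\norm{\eta}^2$, because $\norm{v}=\norm{u_c}$.
Identity \eqref{eq:identity} with $\alpha=1$ reads
\[
 \cE_c(v)-\cE_c(u_c)
 =\fq_c(\eta)-2B\bigl(\Re(u_c^\dagger\eta),|\eta|^2\bigr)
 -\tfrac12B(|\eta|^2).
\]
The last two terms are at most $C\norm{\eta}\norm[L^\infty]{V_\eta}$ in
absolute value, and $\norm[L^\infty]{V_\eta}\lesssim\norm[c,+]{\eta}^2$ by
\eqref{eq:HK} and Lemma~\ref{lem:transfer}. Lemma~\ref{lem:coerc} therefore
gives
\[
 \cJ_c(w)-\cE_c(u_c)\ge(\kappa-C\delta)\norm[c,+]{\eta}^2 .
\]
Choose $\delta$ small, and recall that $\norm{u_c^+}\to1$.
\end{proof}

It remains to determine the signs of the profiles.

\begin{lemma}\label{lem:signs}
For large $c$, we have $F_c>0$ on $[0,\infty)$, $G_c(0)=0$, and both $G_c$ and
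$F_c'$ are negative on $(0,\infty)$.
\end{lemma}

\begin{proof}
Drop the index $c$ and write $V=V_{u_c}$. Since $h_c$ is continuous and odd,
$G(0)=0$. By \eqref{eq:F} and \eqref{eq:Drad},
\begin{equation}\label{eq:ode}
 F'=aG,\qquad (r^2G)'=r^2(\lambda-V)F,\qquad a:=2m+c^{-2}(V-\lambda)>0 .
\end{equation}
Newton's formula $V(r)=\int|u_c(y)|^2/\max\{r,|y|\}\dd y$ shows that $V$ is
continuous and nonincreasing, with $V(r)\le1/r$. Let $r_0$ be the least
$r\ge0$ with $V(r)\le\lambda$. Then $r_0\le1/\lambda\le2/\lambda_\infty$. By
\eqref{eq:limits}, $F\to Q$ uniformly, so $F>0$ on $[0,r_0]$ for large $c$.
The second equation in \eqref{eq:ode} now gives $G<0$ on $(0,r_0]$.

On $[r_0,\infty)$ the function $W:=r^2FG$ is integrable, and
\[
 W'=r^2\bigl(aG^2+(\lambda-V)F^2\bigr)\ge0 .
\]
Hence $W\le0$ there. Suppose that $W(r_1)=0$ for some $r_1>r_0$. Then $W$
vanishes on $[r_1,\infty)$, and so does $G$. Thus $F$ is constant on that
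interval, and the constant is zero because $f_c\in L^2$. Uniqueness for the
linear system \eqref{eq:ode} gives $u_c=0$, which is false. So $FG<0$ on
$(r_0,\infty)$. By continuity, $F>0$ and $G<0$ there. Finally, $F'=aG<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For large $c$ we have $\cE_c(u_c)>0$. By Lemma~\ref{lem:fibre}, $\cJ_c$ equals
$\cE_c(u_c)$ on $\cH\cdot w_c$. Conversely, let $w\in\cS_c^+$ satisfy
$\cJ_c(w)\le\cE_c(u_c)$. Since $\cE_c(w)\le\cJ_c(w)$,
Lemma~\ref{lem:localize} places $w$ within $\delta$ of $\cH\cdot w_c$, and
Proposition~\ref{prop:local} then forces $w\in\cH\cdot w_c$. This proves
\eqref{eq:key}. Hence $e_c=\cE_c(u_c)$ and $\cH\cdot u_c\subset\cG_c$.

Let $u\in\cG_c$. Lemma~\ref{lem:fibre} gives $\cJ_c(u^+/\norm{u^+})=e_c$. By
\eqref{eq:key}, after applying a symmetry to $u$ we have $u^+\in\C u_c^+$.
Since $\cE_c(u)=\cE_c(u_c)$, Lemma~\ref{lem:fibre}, now applied to $u_c$,
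gives $u=e^{\ii\theta}u_c$. Thus $\cG_c=\cH\cdot u_c$.

The signs are given by Lemma~\ref{lem:signs}. Suppose that another point
$u_c^\zeta(\cdot-y)$ of the orbit has the stated form. The modulus
$F_c(|x-y|)$ of its upper component is radial and has its only maximum at $y$,
so $y=0$. Then the unit vector $\zeta$ is a positive multiple of $\be_1$, so
$\zeta=\be_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
Inequality \eqref{eq:coerc-main} is a special case of Lemma~\ref{lem:coerc}.
Differentiating \eqref{eq:dirac} along the orbit gives
$T_c\times\{0\}\subset\ker\cL_c$, and $\dim T_c=6$ by \eqref{eq:limits}. It
therefore suffices to show that an element $(\xi,\mu)\in\ker\cL_c$ vanishes if
it satisfies the six conditions $\ip{\xi^+}{\tau_j}=0$, $1\le j\le6$.

The operator $A_c$ is symmetric and $A_cu_c=-2V_{u_c}u_c$. Testing
$A_c\xi=-\mu u_c$ with $u_c$ gives $|\mu|\lesssim\norm{\xi}$. Testing with
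$\xi^+-\xi^-$ gives
\[
 \fq_c(\xi^+)-\fq_c(\xi^-)=-\mu\ip{u_c}{\xi^+-\xi^-}.
\]
Since $\xi\perp u_c$, \eqref{eq:minus} yields
$|\ip{u_c}{\xi^\pm}|=|\ip{u_c^-}{\xi^-}|\lesssim c^{-2}\norm{\xi}$. Moreover
$\fq_c(\xi^-)\le-mc^2\norm{\xi^-}^2$, because $\omega_c>0$ and $N_{u_c}\ge0$.
Applying Lemma~\ref{lem:coerc} to $\xi^+$, we arrive at
\[
 \kappa\norm{\xi^+}^2+mc^2\norm{\xi^-}^2\le Cc^{-2}\norm{\xi}^2 .
\]
For large $c$ this gives $\xi=0$, and then $\mu=0$.
\end{proof}

\section{Asymptotic expansions of the ground state}\label{sec:expansion}

The ground state is now identified with the power series of
Proposition~\ref{prop:branch}. To compute the coefficients of its energy, we
vary the mass.

\begin{lemma}\label{lem:scaling}
For small $\eps>0$, we have $2\eps\fe'(\eps)+3\fe(\eps)=-\lambda(\eps)$.
\end{lemma}

\begin{proof}
Replace the mass $1$ in the last row of \eqref{eq:F} by a parameter $t$. The
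derivative in $z$ is unchanged. For $(\eps,t)$ near $(0,1)$, the implicit
function theorem therefore gives a unique solution near $z_\infty$ in $\cW^1$,
and this solution is differentiable in $t$. Substitution shows that
\[
 \bigl(t^2f(t\,\cdot),\ t^3h(t\,\cdot),\ t^2\lambda\bigr),
 \qquad\text{where }(f,h,\lambda)=z(t^2\eps),
\]
solves the same system. It tends to $z_\infty$ in $\cW^1$ as
$(\eps,t)\to(0,1)$, so it is that solution.

Fix $\eps=c^{-2}$, and let $u_{c,t}$ be the corresponding four-spinor. Then
$\norm{u_{c,t}}^2=t$, and \eqref{eq:energy} gives
$\cE_c(u_{c,t})=mc^2t+t^3\fe(t^2\eps)$. Differentiating at $t=1$ and using
\eqref{eq:dirac}, we obtain
\[
 mc^2+3\fe(\eps)+2\eps\fe'(\eps)
 =2\omega_c\ip{u_c}{\partial_tu_{c,t}|_{t=1}}
 =\omega_c=mc^2-\lambda(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
By the proof of Theorem~\ref{thm:unique}, the distinguished ground state
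corresponds to $z(c^{-2})$, and $e_c-mc^2=\fe(c^{-2})$.
Proposition~\ref{prop:branch} gives the first expansion, with $R$ independent
of $s$. Its coefficients are unique, as for any convergent power series.
Equation \eqref{eq:recursion} states that the coefficient of $\eps^n$ in
$\cF(\eps,z(\eps))$ vanishes. Its right-hand side involves only
$z_\infty,z_1,\dots,z_{n-1}$, and $D\cC_0(z_\infty):\cW^1\to\cW^0$ is
invertible, so it determines $z_n$. Finally, write
$\fe(\eps)=e_\infty+\sum_{n\ge1}\fe_n\eps^n$. Comparing coefficients in
Lemma~\ref{lem:scaling} gives $(2n+3)\fe_n=-\lambda_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BianchiEgnell}
G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{CDG}
P.~Chen, Y.~Ding and Q.~Guo, \emph{Existence and nonrelativistic limit of
ground states to nonlinear Dirac equation}, arXiv:2507.11203.

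\bibitem{CGZ}
P.~Chen, Q.~Guo and X.~Zeng, \emph{Uniqueness, nondegeneracy, and asymptotic
expansions of ground states for the Dirac-Coulomb system}, arXiv:2609.22953.

\bibitem{ChenZeng}
P.~Chen and X.~Zeng, \emph{A new proof of uniqueness of ground state for
pseudo-relativistic Hartree equation}, arXiv:2608.08493.

\bibitem{ComechStuart}
A.~Comech and D.~Stuart, \emph{Small amplitude solitary waves in the
Dirac--Maxwell system}, Commun. Pure Appl. Anal. \textbf{17} (2018),
1349--1370.

\bibitem{ComechZubkov}
A.~Comech and M.~Zubkov, \emph{Polarons as stable solitary wave solutions to
the Dirac--Coulomb system}, J. Phys. A \textbf{46} (2013), 435201.

\bibitem{Deimling}
K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{FRS}
D.~Feliciangeli, S.~Rademacher and R.~Seiringer, \emph{Persistence of the
spectral gap for the Landau--Pekar equations}, Lett. Math. Phys. \textbf{111}
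(2021), Paper No.~19; arXiv:2009.06430.

\bibitem{FW}
L.~L.~Foldy and S.~A.~Wouthuysen, \emph{On the Dirac theory of spin $1/2$
particles and its non-relativistic limit}, Phys. Rev. \textbf{78} (1950),
29--36.

\bibitem{Herbst}
I.~W.~Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{Lenzmann}
E.~Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree
equations}, Anal. PDE \textbf{2} (2009), 1--27; arXiv:0801.3976.

\bibitem{Lieb}
E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of
Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{LiebLoss}
E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, RI, 2001.

\bibitem{Lions}
P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of
variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal.
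Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Nolasco}
M.~Nolasco, \emph{A normalized solitary wave solution of the Maxwell-Dirac
equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38}
(2021), 1681--1702; arXiv:2010.14310.

\bibitem{RotaNodari}
S.~Rota Nodari, \emph{Perturbation method for particle-like solutions of the
Einstein--Dirac--Maxwell equations}, arXiv:0912.4246.

\bibitem{Weinstein}
M.~I.~Weinstein, \emph{Modulational stability of ground states of nonlinear
Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\end{thebibliography}

\end{document}
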